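# A second tagged particle and the finite-volume approximation of the self-diffusion coefficient

Claude

*Autonomous unpublished manuscript*

We give a short proof of Jara's theorem: for mean zero exclusion in any dimension, and for asymmetric exclusion in dimension $d\ge3$, the self-diffusion coefficient on a large torus converges to the one on $\mathbb Z^d$. The proof rests on an exact identity for the finite system with two tagged particles. It treats both cases at once and uses no duality, sector condition, spectral gap or Liouville property.

**1. Introduction.** A tagged particle in an exclusion process in equilibrium at density $\alpha$ satisfies an invariance principle. This is due to Kipnis and Varadhan [6] for symmetric jumps, to Varadhan [14] for jumps of mean zero, and to Sethuraman, Varadhan and Yau [12] for general jumps when $d\ge3$. Call the limiting covariance $D(\alpha)$. The system of $K$ particles on a torus of side $2N$ has a covariance $D_{N,K}$ of its own, and the theorem in question states that

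$$\lim_{\substack{N\to\infty\\ K/(2N)^d\to\alpha}}D_{N,K}=D(\alpha).$$

Landim, Olla and Varadhan [7] proved the symmetric case by establishing a Liouville-D property. Jara [5] deduced the other two cases from a perturbation theorem for $H_{-1}$ norms. To check its hypotheses he uses the results of [7], the sector condition of [14], the resolvent estimates of [12], the $H_{-1}$ criterion of [13], and a multiscale argument based on the spectral gap [11].

None of these results is needed here. Let $u$ solve the Poisson equation of the tagged particle on the torus. Tag a second particle, at relative position $y$, and take the difference between the values of $u$ in the frames of the two tags. This difference solves a Poisson equation for the system with two tags. It is controlled by the Dirichlet form of $u$, and its weak limit grows sublinearly in $y$. We test the equation against a slowly varying function of $y$. Only the two tags can change $y$, so the drift of the other particles never has to be estimated. The hypothesis "mean zero or $d\geq3$" enters only through an inequality for functions on the lattice, Lemma 2.

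The general plan comes from stochastic homogenization. See [3, 10] for periodic approximations, and [4, 9] for the use of a sublinear corrector and a cutoff in the presence of a divergence-free drift. Weak limits of functions on the torus already appear in [5, 7]. Lemma 1 is the usual path argument, as in [11], and carrying empty sites along with a particle is familiar from constrained lattice gases [2]. We know of no earlier use of a second tag for this purpose.

Section 2 fixes notation and states the theorem. Section 3 collects the estimates, and Section 4 derives the identity for two tags and proves the theorem. The sublinearity estimate is proved in Section 5.

**2. Notation and results.** Let $p$ be a probability on $\mathbb Z^d$ with $p(0)=0$, whose support is finite and generates $\mathbb Z^d$. Put $m=\sum_z zp(z)$, $s(z)=(p(z)+p(-z))/2$ and $\mathcal S=\{z:s(z)>0\}$. We write $|\cdot|$ for the maximum norm and for the distance it induces on a torus.

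The configuration seen from the tagged particle is an element $\xi$ of $\{0,1\}^V$, where $V=\mathbb Z^d\setminus\{0\}$. In finite volume, $V$ is replaced by $V_N=(\mathbb Z/2N\mathbb Z)^d\setminus\{0\}$, and $N$ is always assumed large. Let $\sigma^{xx'}$ exchange the values at $x$ and $x'$. For $y\neq0$, define

$$(\tau_y\xi)(x)=\begin{cases}\xi(x+y),&x\ne-y,\\ \xi(y),&x=-y.\end{cases}$$

If $\xi(y)=0$, then $\tau_y\xi$ is the configuration after a jump of the tagged particle to $y$. If $\xi(y)=1$, it is the configuration seen from the particle at $y$.

A *rearrangement* is a finite composition $P$ of these maps. It permutes the coordinates, and we define $Px$ by $(P\xi)(Px)=\xi(x)$. Thus $\tau_yx=x-y$ for $x\ne y$, and $\tau_yy=-y$. For $y,y',y+y'\neq0$, the definitions give

$$\tau_y^{-1}=\tau_{-y},\qquad \tau_{y+y'}=\tau_{y'}\tau_y\sigma^{y,y+y'},\qquad P\sigma^{xx'}=\sigma^{Px,Px'}P.\tag{1}$$

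Set $\nabla_{xx'}f=f\circ\sigma^{xx'}-f$ and $\delta_yf=f\circ\tau_y-f$. The generator of the environment process is

$$Lf=\sum_{x,x'\in V}p(x'-x)\,\xi(x)(1-\xi(x'))\,\nabla_{xx'}f+\sum_zp(z)(1-\xi(z))\,\delta_zf.$$

The same formula on $V_N$ defines $L_N$.

Let $\mu_\alpha$ be the Bernoulli measure of density $\alpha$ on $\{0,1\}^V$. Let $\mu_{N,K}$ be the uniform measure on configurations with $K-1$ particles in $V_N$; its density is $\alpha_{N,K}=(K-1)/((2N)^d-1)$. The symbols $E$, $\operatorname{Cov}$ and $\|\cdot\|$ denote expectation, covariance and $L^2$ norm under either measure. A subscript $N$ marks the torus when necessary.

Both measures are invariant under the dynamics and under rearrangements. The adjoints $L^*$ and $L_N^*$ are obtained by replacing $p(z)$ with $p(-z)$. In either setting the Dirichlet form is

$$\mathcal D(f)=\frac14\sum_{x,x'}s(x'-x)\|\nabla_{xx'}f\|^2+\frac12\sum_zs(z)\|(1-\xi(z))\delta_zf\|^2.\tag{2}$$

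Fix $a\in\mathbb R^d$ and put

$$v=\sum_z(a\cdot z)p(z)(\alpha-\xi(z)),\qquad w=\sum_z(a\cdot z)p(z)(\alpha-\xi(-z)).$$

Let $u_N$ be the mean zero solution of $-L_Nu_N=v-E_Nv$. The diffusion matrices are given by

$$a^tD_{N,K}\,a=(1-\alpha_{N,K})\sum_z(a\cdot z)^2p(z)+2\operatorname{Cov}_N(w,u_N),\tag{3}$$

$$a^tD(\alpha)\,a=(1-\alpha)\sum_z(a\cdot z)^2p(z)+2\lim_{\lambda\downarrow0}E\big[w\,(\lambda-L)^{-1}v\big].\tag{4}$$

These are formulas (2) and (1) of [5], with the sign in the latter corrected to agree with the former. The remark at the end of Section 4 shows that the limit in (4) agrees with the meaning given to $(-L)^{-1}$ in [5].

THEOREM 1. *Suppose that $m=0$ or $d\ge3$, and let $\alpha\in[0,1]$. If $d=1$ and $\mathcal S=\{-1,1\}$, suppose also that $\alpha>0$. Then the limit in* (4) *exists, and $D_{N,K}\to D(\alpha)$ whenever $N\to\infty$ and $\alpha_{N,K}\to\alpha$.*

The excluded case is not mentioned in [5], but the conclusion is false there; see Section 4.1.

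Besides the mean ergodic theorem, we use two textbook facts.

(a) The closure of $L$, defined on local functions, generates a Markov semigroup on the continuous functions. In particular, for $\lambda>0$, the image of the local functions under $\lambda-L$ is uniformly dense, and $(\lambda-L)^{-1}$ has norm at most $1/\lambda$. This is the construction of the exclusion process on $V$ [8, Chapters I and VIII], since the second sum in $L$ is a bounded perturbation. The same holds for $L^*$.

(b) If $d\ge3$ and $q=2d/(d-2)$, then for every cube $Q\subset\mathbb Z^d$ and every $\psi:Q\to\mathbb R$,

$$\min_{t\in\mathbb R}\|\psi-t\|_{\ell^q(Q)}^2\le C_d\sum_{\substack{x,x'\in Q\\ \text{nearest neighbors}}}(\psi(x')-\psi(x))^2.$$

This is the Sobolev–Poincaré inequality on a cube, applied to the multilinear interpolation of $\psi$.

**3. Estimates in terms of the Dirichlet form.** The case $d=1$, $\mathcal S=\{-1,1\}$ is settled in Section 4.1 and is excluded everywhere else. In this section $f$ is either a local function in infinite volume or an arbitrary function on the torus. Constants do not depend on $N$ or $K$. A *bond* is a pair of nonzero sites whose difference lies in $\mathcal S$.

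LEMMA 1. (i) *If $\pi$ is a product of $n$ exchanges along bonds, with no bond used more than twice, then $\|f\circ\pi-f\|^2\le Cn\,\mathcal D(f)$.*

(ii) $\|\nabla_{xx'}f\|^2\le C|x-x'|\,\mathcal D(f)$.

(iii) $\sum_{|x-x'|\le2}\|\nabla_{xx'}f\|^2\le C\,\mathcal D(f)$.

PROOF. Rearrangements preserve the measure, so $\|f\circ\pi-f\|$ is at most the sum of the norms of the $n$ bond gradients. The Cauchy–Schwarz inequality and (2) give (i).

Join $x$ to $x'$ by a path with steps in $\mathcal S$ and length at most $C|x-x'|$. We can make it avoid the origin. Replace a passage $z,0,z'$ with $z'\ne-z$ by $z,z+z',z'$. If $z'=-z$, make two such detours, going through some $z''\in\mathcal S\setminus\{z,-z\}$. Then erase loops.

The map $\sigma^{xx'}$ is the product of the exchanges along this path, forth and back, which gives (ii). For $|x-x'|\le2$ the paths have bounded length, so each bond serves a bounded number of pairs. This gives (iii). $\square$

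Let $c:V\to\mathbb R$ be finitely supported, with $\sum_zc(z)=0$ if $d\le2$. Under the hypothesis of Theorem 1, the function $c(z)=z_ip(z)$ is of this type. Moreover, $v$ and $w$ have the form

$$h=\text{const}+\sum_zc(z)\xi(z)\tag{5}$$

with such a $c$. Put $q=2$ if $d\le2$, and $q=2d/(d-2)$ otherwise.

Let $Q$ be a cube, and let $U$ be either $Q\setminus\{0\}$ or $Q\setminus\{0,y_0\}$ with $|y_0|\ge2$. For $\psi:U\to\mathbb R$, write $\bar\psi$ for its average and set

$$\mathcal E(\psi)=\sum_{x,x'\in U,\ |x-x'|\le2}(\psi(x')-\psi(x))^2,\qquad c\star\psi(y)=\sum_zc(z)\psi(y+z).$$

The function $c\star\psi$ is defined at those $y$ for which $y+\operatorname{supp}c\subset U$.

LEMMA 2. (i) *With $C$ independent of $U$, we have $\|c\star(\psi-\bar\psi)\|_{\ell^q}\le C\mathcal E(\psi)^{1/2}$. In particular,*

$$|c\star\psi(0)-c\star\psi(y)|\le C\mathcal E(\psi)^{1/2}.\tag{6}$$

(ii) *Let $\kappa(x)=\operatorname{Cov}(f,\xi(x))$, and let $\rho$ be the density of the measure. Then, for $h$ as in* (5),

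$$|\operatorname{Cov}(f,h)|=|c\star\kappa(0)|\le\|c\star\kappa\|_{\ell^q}\le C\big(\rho(1-\rho)\mathcal D(f)\big)^{1/2}.\tag{7}$$

*In* (ii)*, $V_N$ is identified with $\{-N+1,\dots,N\}^d\setminus\{0\}$.*

PROOF. Extend $\psi$ to $Q$ by giving each missing site the value at one of its nearest neighbors. The nearest-neighbor energy of the extension is at most $C\mathcal E(\psi)$.

If $d\ge3$, then (i) follows from fact (b), because $\|\psi-\bar\psi\|_{\ell^q(U)}\le2\min_t\|\psi-t\|_{\ell^q(U)}$. If $d\le2$, then $\sum c=0$. Hence $c\star(\psi-\bar\psi)(y)$ is a combination, with bounded coefficients, of nearest-neighbor increments within a bounded distance of $y$. Summing the squares gives (i).

For (ii), the change of variables $\sigma^{xx'}$ gives

$$|\kappa(x')-\kappa(x)|=\tfrac12\big|E[(\xi(x)-\xi(x'))\nabla_{xx'}f]\big|\le\sqrt{\rho(1-\rho)}\,\|\nabla_{xx'}f\|.$$

So $\mathcal E(\kappa)\le C\rho(1-\rho)\mathcal D(f)$ by Lemma 1(iii). On the torus $\bar\kappa=0$, since the number of particles is fixed, and (i) applies. In infinite volume $\kappa$ is finitely supported, and we let $Q$ increase to $\mathbb Z^d$ in (i). $\square$

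For the rest of this section, $0<\alpha<1$. We consider sequences $H=(H_n)$ of two kinds:

- functions on tori, with $N\to\infty$ and $\alpha_{N,K}\to\alpha$;
- local functions under $\mu_\alpha$.

In both cases, expectations of a fixed local function converge to its expectation under $\mu_\alpha$. Suppose that $\sup_n\|H_n\|<\infty$. By the Riesz representation theorem, a subsequence then has a *weak limit* $H_*\in L^2(\mu_\alpha)$, characterized by

$$E[H_*F]=\lim_nE[H_nF]\qquad\text{for all local }F.$$

Write $\|H\|_*=\|H_*\|$, and note that $\|H\|_*\le\liminf_n\|H_n\|$. Weak limits are linear, and they commute with rearrangements and with multiplication by local functions. Only countably many bounded sequences will occur. By a diagonal argument we may assume that all of them have weak limits.

Call a sequence $f=(f_n)$ *admissible* if $\sup_n\mathcal D(f_n)<\infty$. In the next two lemmas, constants may depend on this supremum. The first lemma is proved in Section 5.

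LEMMA 3. *Let $f$ be admissible.*

(i) *For each $y\in V$, all sufficiently large $n$ and all sites $x$, we have $\|(1-\xi(x))\delta_yf_n\|\le C(|x|+|y|)$.*

(ii) *As $R\to\infty$,* $\ \max_{0<|x|,|y|\le R}\|(1-\xi(x))\delta_yf\|_*=o(R)$.

Fix a smooth, even, nonzero function $\varphi\ge0$ supported in $\{1/4\le|x|\le1/2\}$. For a large integer $R$, let $\phi(y)=\varphi(y/R)/Z_R$, where $Z_R$ is chosen so that $\sum_{y\in\mathbb Z^d}\phi(y)=1$. The derivatives of $\phi$ of order $j\le2$ are $O(R^{-d-j})$. Put $Q_R=\{x\in\mathbb Z^d:|x|\le R\}$ and

$$I_R(f,h)=\sum_y\phi(y)\,E\big[\xi(y)\,\delta_yf\,\delta_yh\big].$$

LEMMA 4. *If $f$ is admissible and $h$ is as in* (5)*, then*

$$\limsup_n\big|I_R(f_n,h)-2\alpha\operatorname{Cov}(f_n,h)\big|\le C\big(R^{-d/q}+R^{-d/2}\big).$$

PROOF. We drop the index $n$. The change of variables $\tau_{-y}$ shows that

$$E[\xi(y)(f\circ\tau_y)\delta_yh]=-E[\xi(-y)f\,\delta_{-y}h].$$

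Since $\phi$ is even,

$$I_R(f,h)=2\sum_y\phi(y)\sum_zc(z)\,E\big[f\,\xi(y)\,(\xi(z)-\xi(y+z))\big].$$

Write $\xi(y)=\alpha+(\xi(y)-\alpha)$. For $x\in Q_R\setminus\{0,y\}$, set $\psi_y(x)=E[f(\xi(y)-\alpha)\xi(x)]$. With $\kappa$ as in Lemma 2, we obtain

$$\tfrac12I_R(f,h)=\alpha\operatorname{Cov}(f,h)-\alpha\sum_y\phi(y)\,c\star\kappa(y)+\sum_y\phi(y)\big[c\star\psi_y(0)-c\star\psi_y(y)\big].$$

The first sum is $O(R^{-d/q})$, by (7) and Hölder's inequality. For the second sum, observe that

$$\psi_y(x')-\psi_y(x)=E\big[(\xi(y)-\alpha)\,\xi(x)\,\nabla_{xx'}f\big].$$

The functions $\xi(y)-\alpha$ are orthogonal in $L^2(\mu_\alpha)$. Passing to weak limits, and using Bessel's inequality and Lemma 1(iii), we get

$$\lim_n\sum_{y:\,\phi(y)>0}\mathcal E(\psi_y)\le\sum_{|x-x'|\le2}\|\nabla_{xx'}f\|_*^2\le C.$$

By (6) and the Cauchy–Schwarz inequality, the second sum is $O(R^{-d/2})$ in the limit. $\square$

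**4. Proof of Theorem 1.** We first dispose of the degenerate cases and approximate the adjoint resolvent by local functions. We then derive the identity for two tags and evaluate its two sides. By polarization, it is enough to work with a fixed $a$.

4.1. *Reductions.* Suppose that $d=1$ and $\mathcal S=\{-1,1\}$, so that $p(\pm1)=1/2$. The total displacement of the $K$ particles is a martingale of variance $K(1-\alpha_{N,K})t$. The particles keep their cyclic order, so this total differs from $K$ times the displacement of the tag by at most $2NK$. Therefore

$$D_{N,K}=(1-\alpha_{N,K})/K.$$

If $\alpha>0$, this tends to $0$. Also $D(\alpha)=0$. Indeed, (4) exists and is the limiting variance by [6], while Arratia [1] showed that for $0<\alpha<1$ the displacement divided by $t^{1/4}$ converges in law; the case $\alpha=1$ is trivial. If $\alpha=0$, the theorem fails, since $D_{N,2}\to1/2$ and $D(0)=1$.

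In all other cases, (7) applied to $\mathcal D(u_N)=\operatorname{Cov}_N(u_N,v)$ yields

$$\mathcal D(u_N)+|\operatorname{Cov}_N(w,u_N)|\le C\alpha_{N,K}(1-\alpha_{N,K}).\tag{8}$$

This proves the theorem for $\alpha\in\{0,1\}$, where $v=w=0$ almost surely under $\mu_\alpha$. From now on $0<\alpha<1$.

Take any sequence $\lambda_k\downarrow0$ with $\lambda_k\le1$. By fact (a), there are local functions $g_k$ such that $e_k=(\lambda_k-L^*)g_k-w$ satisfies $\|e_k\|_\infty\le\lambda_k^2$. It follows that $\lambda_k\|g_k\|_\infty\le C$. By (7),

$$\lambda_k\|g_k\|^2+\mathcal D(g_k)=E[g_k(w+e_k)]\le C\mathcal D(g_k)^{1/2}+C,$$

so the left side is bounded. Hence the local functions $r_k=L^*g_k+w=\lambda_kg_k-e_k$ satisfy

$$\sup_k\|r_k\|_\infty<\infty,\qquad\|r_k\|\to0.\tag{9}$$

We also have $E[g_kv]=E[w(\lambda_k-L)^{-1}v]+O(\lambda_k)$, and this sequence is bounded by (7).

Thus $(u_N)$ and $(g_k)$ are admissible. Pass to any subsequences along which

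$$\operatorname{Cov}_N(w,u_N)\to A,\qquad E[g_kv]\to B.$$

It suffices to prove that $A=B$. Every limit point of $\operatorname{Cov}_N(w,u_N)$ then equals every limit point of $E[w(\lambda-L)^{-1}v]$, so both limits exist and coincide. Below, we let $N\to\infty$ first, then $k\to\infty$, and finally $R\to\infty$.

4.2. *An identity for two tagged particles.* The following lemma is an exact computation for a finite Markov chain.

LEMMA 5. *For all functions $u,g$ on the torus,*

$$I_R(g,L_Nu)-I_R(u,L_N^*g)=2\sum_{y,z}p(z)\big(\phi(y)-\phi(y-z)\big)\,E_N\big[\xi(y)(1-\xi(z))\,\delta_yg\cdot\big((\delta_{y-z}u)\circ\tau_z\big)\big].\tag{10}$$

*Terms with $y=z$ are understood to be zero.*

PROOF. Tag a second particle. Seen from the first tag, the system is a Markov chain on the pairs $\zeta=(y,\xi)$ with $\xi(y)=1$. Denote its generator by $\mathcal L$ and its rates by $b(\zeta,\zeta')$.

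Replacing $p(z)$ with $p(-z)$ reverses every jump. It leaves the total jump rate of each state unchanged, because $\sum_x\eta(x)\eta(x+z)$ is even in $z$ for every configuration $\eta$ of the torus. The resulting generator $\mathcal L^*$ is therefore the adjoint of $\mathcal L$ for the counting measure. For all $F,G$, with $\phi(\zeta)=\phi(y)$, we get

$$\sum_\zeta\phi\,(G\,\mathcal LF-F\,\mathcal L^*G)=\sum_{\zeta,\zeta'}b(\zeta,\zeta')\big(\phi(\zeta)-\phi(\zeta')\big)G(\zeta)F(\zeta').\tag{11}$$

Take $F(y,\xi)=\delta_yu(\xi)$ and $G(y,\xi)=\delta_yg(\xi)$. Tags do not affect the dynamics, so both $\xi$ and $\tau_y\xi$ evolve with generator $L_N$. Hence $\mathcal LF=\delta_yL_Nu$, and likewise $\mathcal L^*G=\delta_yL_N^*g$.

Only jumps of the tags contribute to the right side of (11). The map $(y,\xi)\mapsto(-y,\tau_y\xi)$ interchanges the two tags, preserves $\phi$, and changes the signs of both $F$ and $G$. So the two tags contribute equally. The first tag takes $(y,\xi)$ to $(y-z,\tau_z\xi)$ at rate $p(z)(1-\xi(z))$. Dividing (11) by the number of configurations $\xi$ gives (10). $\square$

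We apply (10) with $u=u_N$ and $g=g_k$. For fixed $k$ and large $N$, we have $L_N^*g_k=L^*g_k=r_k-w$.

4.3. *The left side.* Since $\delta_y$ annihilates constants, the left side of (10) is

$$I_R(u_N,w)-I_R(g_k,v)-I_R(u_N,r_k),$$

computed on the torus. The function $g_k$ is local, so the middle term converges to its infinite-volume value as $N\to\infty$. By Lemma 4, the first two terms give $2\alpha(A-B)$, up to an error that vanishes as $R\to\infty$.

The third term tends to $0$ for each fixed $R$. To see this, list the sites $x_1,x_2,\dots$ of $V_N$ in order of increasing distance from the origin, so that $|x_i|\le i$. Let $\Omega_i$ be the event that $x_i$ is the first empty site in the list. For large $N$ these events partition the state space, and

$$\mu_{N,K}(\Omega_i)\le\alpha_{N,K}^{\,i-1}\le\beta^{i-1}$$

for some fixed $\beta<1$. Apply the Cauchy–Schwarz inequality on each $\Omega_i$. Lemma 3(i) and (9) give, for $|y|\le R$,

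$$E_N|\delta_yu_N\,\delta_yr_k|\le C\sum_{i\ge1}(i+R)\min\big\{\|r_k\|_N,\ \beta^{(i-1)/2}\big\}.$$

By (9) and dominated convergence, this tends to $0$ as $N\to\infty$ and then $k\to\infty$.

4.4. *The right side.* Write $\langle\!\langle\cdot\rangle\!\rangle=\lim_k\lim_NE_N[\cdot]$. Let $H=(H_N)$ be a bounded sequence on the tori and $H'=(H'_k)$ a bounded sequence of local functions. Then $\langle\!\langle HH'\rangle\!\rangle=E[H_*H'_*]$, and so

$$|\langle\!\langle HH'\rangle\!\rangle|\le\|H\|_*\|H'\|_*.\tag{12}$$

Let $F_y$ and $G_y$ denote the sequences $(\delta_yu_N)$ and $(\delta_yg_k)$. By Lemma 3(ii), there are numbers $\varepsilon=\varepsilon(R)\to0$ such that

$$\|(1-\xi(x))F_y\|_*+\|(1-\xi(x))G_y\|_*\le\varepsilon R,\qquad 0<|x|,|y|\le R.\tag{13}$$

For large $R$, only sites with $R/5\le|y|\le3R/5$ contribute to (10). For such $y$, and $x\in Q_R\setminus\{0,y\}$, define

$$\theta_y(x)=\langle\!\langle\,\xi(y)(1-\xi(x))F_yG_y\,\rangle\!\rangle.$$

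We claim that

$$|\theta_y(x)|\le\varepsilon^2R^2,\qquad\theta_{-y}(z)=\theta_y(y+z)\quad(z\in\mathcal S),\qquad\mathcal E(\theta_y)^{1/2}\le C\varepsilon R.\tag{14}$$

The first relation follows from (12) and (13), and the second from the change of variables $\tau_y$. For the third, the change of variables $\sigma^{xx'}$ gives

$$\theta_y(x')-\theta_y(x)=\big\langle\!\big\langle\,\xi(y)(1-\xi(x))\big[(G_y\circ\sigma^{xx'})\nabla_{xx'}F_y+F_y\nabla_{xx'}G_y\big]\,\big\rangle\!\big\rangle.$$

Note that $(1-\xi(x))(G_y\circ\sigma^{xx'})=[(1-\xi(x'))G_y]\circ\sigma^{xx'}$. So (12) and (13) imply

$$|\theta_y(x')-\theta_y(x)|\le\varepsilon R\big(\|\nabla_{xx'}F_y\|_*+\|\nabla_{xx'}G_y\|_*\big).$$

For $x,x'\ne y$, we have $\nabla_{xx'}\delta_yf=(\nabla_{x-y,x'-y}f)\circ\tau_y-\nabla_{xx'}f$. Squaring, summing and using Lemma 1(iii) completes the proof of (14).

We return to (10). By (1),

$$(\delta_{y-z}u_N)\circ\tau_z=\delta_yu_N-\delta_zu_N+(\nabla_{-y,z-y}u_N)\circ\tau_y.$$

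After multiplication by $1-\xi(z)$, the last two terms have norm at most $C$, by (2) and (8). Since $\sum_y|\phi(y)-\phi(y-z)|\le C/R$, relations (12) and (13) show that they contribute $O(\varepsilon)$. The limit of the right side of (10) is therefore

$$2\sum_{y,z}p(z)\big(\phi(y)-\phi(y-z)\big)\theta_y(z)+O(\varepsilon).$$

By Taylor's formula and the first relation in (14), replacing $\phi(y)-\phi(y-z)$ with $\sum_iz_i\,\partial_i\phi(y)$ costs $O(\varepsilon^2)$. Each $\partial_i\phi$ is odd. By the second relation in (14), the remaining expression equals

$$\sum_{i=1}^d\sum_y\partial_i\phi(y)\sum_zz_ip(z)\big[\theta_y(z)-\theta_y(y+z)\big].$$

Apply (6) with $c(z)=z_ip(z)$ and use the third relation in (14). The inner sum is then $O(\varepsilon R)$. Since $\sum_y|\partial_i\phi(y)|\le C/R$, the whole expression is $O(\varepsilon)$.

Thus the right side of (10) vanishes as $R\to\infty$, while the left side tends to $2\alpha(A-B)$. Since $\alpha>0$, we conclude that $A=B$. $\square$

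REMARK. In [5], $E[w(-L)^{-1}v]$ is defined by continuity, as the limit of $E[wf]$ when $\|v+Lf\|_{-1}\to0$. Here $\|h\|_{-1}=\sup\{E[hg]:g\text{ local},\ \mathcal D(g)\le1\}$. For $f$ in the domain of $L$,

$$E[g_kv]-E[wf]=E[g_k(v+Lf)]-E[r_kf].$$

Letting $k\to\infty$ gives $|B-E[wf]|\le C\|v+Lf\|_{-1}$. So this definition agrees with (4).

**5. Proof of Lemma 3.** The Dirichlet form controls only jumps of the tagged particle to empty sites. We therefore move the particle together with one empty site. For a rearrangement $P$, put

$$[P]_x=\|(1-\xi(x))(f_n\circ P-f_n)\|.$$

The inequalities (15)–(18) below come from the triangle inequality, invariance under rearrangements and Lemma 1. Once (i) is known, they therefore hold with $\|\cdot\|_*$ in place of $\|\cdot\|$ as well. On the torus, $N$ is taken large in terms of $y$.

From $f\circ P'P-f=(f\circ P'-f)\circ P+(f\circ P-f)$ we obtain

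$$[P'P]_x\le[P]_x+[P']_{Px}.\tag{15}$$

By (1), $\tau_y=\sigma^{\tau_yx,\tau_yx'}\tau_y\sigma^{xx'}$. Hence (15) and Lemma 1(ii) allow us to move the empty site:

$$[\tau_y]_x\le[\tau_y]_{x'}+C(|x|+|x'|+|y|)^{1/2}.\tag{16}$$

Let $\ell(y)=[\tau_y]_y$ and $\ell(0)=0$. The second identity in (1), together with (15), (16) and Lemma 1(ii), gives

$$\ell(y+y')\le\ell(y)+\ell(y')+C(|y|+|y'|)^{1/2}.\tag{17}$$

For $z\in\mathcal S$, let $T_z=\sigma^{-z,z}\tau_z$. Explicitly,

$$(T_z\xi)(z)=\xi(z),\qquad(T_z\xi)(-z)=\xi(2z),\qquad(T_z\xi)(x)=\xi(x+z)\quad(x\ne\pm z).$$

Thus $T_z$ fixes the coordinate $z$ and shifts the others along lines parallel to $z$, skipping $0$ and $z$.

Comparing coordinates shows that $T_z^j=\tau_{jz}\pi$ for $j\ge1$. Here $\pi$ acts only on the values $\xi_i=\xi(iz)$ with $1\le i\le j+1$, by

$$(\xi_1,\xi_2,\dots,\xi_{j+1})\longmapsto(\xi_3,\dots,\xi_{j+1},\xi_2,\xi_1).$$

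It is a product of $2j-1$ exchanges along bonds, each bond being used at most twice, and $\pi z=(j+1)z$. Apply (15) to $\tau_{jz}=T_z^j\pi^{-1}$ at the site $(j+1)z$. With Lemma 1(i) and (16), this gives

$$\ell(jz)\le[T_z^j]_z+C\sqrt j.$$

The set $\mathcal S$ is symmetric and generates $\mathbb Z^d$. So every $y$ can be written as $\sum_{z\in\mathcal S}j_zz$ with integers $0\le j_z\le C|y|$. From (16) and (17),

$$[\tau_y]_x\le\sum_{z\in\mathcal S}[T_z^{j_z}]_z+C(|x|+|y|)^{1/2}.\tag{18}$$

Finally, fix $z\in\mathcal S$ and set $\omega_n=(1-\xi(z))(f_n\circ T_z-f_n)$. By (15), (2) and Lemma 1(ii), $\|\omega_n\|\le C$. Since $T_z$ preserves both the measure and $\xi(z)$, we have $E\omega_n=0$ and

$$(1-\xi(z))(f_n\circ T_z^j-f_n)=\sum_{i=0}^{j-1}\omega_n\circ T_z^i.\tag{19}$$

Hence $[T_z^j]_z\le Cj$, and (18) proves (i).

The weak limit of (19) is $\sum_{i<j}\omega_*\circ T_z^i$, where $\omega_*$ has mean zero and vanishes on $\{\xi(z)=1\}$. In infinite volume, $T_z$ permutes the sites of $V\setminus\{z\}$ with no finite orbit. It is therefore a Bernoulli shift on $\{\xi(z)=0\}$, and in particular it is ergodic there. By the mean ergodic theorem,

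$$\Big\|\sum_{i<j}\omega_*\circ T_z^i\Big\|=o(j).$$

Inserting this in the version of (18) for $\|\cdot\|_*$ proves (ii). $\square$
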